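# Blurring time of a pair-condensed Fermi gas without linearization or ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blurring time of a pair-condensed Fermi gas has so far been derived from linearized dynamics or from the eigenstate thermalization hypothesis. We use neither. For the full lattice Hamiltonian, at any coupling and any temperature $T>0$, we bound the blurring time from above and from below. For Gaussian thermodynamic fluctuations, we prove that the accepted thermal formula is an upper limit on the coherence time, and we give a linear-response condition under which it is exact. For the reduced BCS Hamiltonian we obtain the collapse exactly at all $0<T<T_c$, with an explicit blurring time and a controlled error. In that model the accepted formula fails: the true time vanishes as $(T_c-T)^{1/4}$.

## I. Introduction

An isolated condensate of finite size eventually loses the memory of its phase. The phase turns at a rate set by the chemical potential, and this rate changes from one realization to the next. For bosons, the resulting collapse was studied first at zero temperature [1,2], and then at nonzero temperature with frozen [3] or ergodic [4] quasiparticles.

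For paired fermions at zero temperature, Kurkjian, Castin and Sinatra [5] found (with $\hbar=k_B=1$)

$$
\Delta(t)=\Delta\,e^{-2t^2/t_{\rm br}^2},\qquad t_{\rm br}^{-2}=\Big(\frac{d\mu}{dN}\Big)^2{\rm Var}\,N. \tag{1}
$$

Their microscopic derivation linearizes the dynamics and then restores the exponential of the phase. Their extension beyond mean field concerns superpositions of exact ground states. At nonzero temperature, the same authors [6] replaced $t_{\rm br}$ by a time that we call $t_{\rm erg}$. In the convention of Eq. (1),

$$
t_{\rm erg}^{-2}={\rm Var}\,\big(N\,\partial_N\mu_{\rm mc}+E\,\partial_E\mu_{\rm mc}\big), \tag{2}
$$

where $\mu_{\rm mc}(E,N)$ is the microcanonical chemical potential. This is the current reference result. It rests on eigenstate thermalization and on a pole approximation.

Later work has addressed the slower, sub-ballistic spreading [7] and the quasiparticle kinetics [8]. The exact results known to us concern other questions: the absence of motion of the order parameter at fixed time in the thermodynamic limit [9], and the pairing model with a special time-dependent coupling [10]. The collapse occurs at times of order $\sqrt V$, where $V$ is the volume.

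In Sec. II we treat the reduced BCS Hamiltonian. We construct an exactly conserved chemical potential operator and prove that it drives the phase at all times $t\ll V/\ln V$. This gives the Gaussian laws (19) and (20), valid at every $0<T<T_c$. The first extends Eq. (1), and the second disagrees with Eq. (2).

In Sec. III, which can be read independently after Sec. II A, we treat the full Hamiltonian. We prove the finite-size bounds (27), the inequality $t_{\rm br}\le t_{\rm erg}$ in the thermodynamic limit, and a quantitative criterion for equality. Section IV discusses measurements and Sec. V concludes.

## II. Collapse of the order parameter in the reduced BCS model

### A. Hamiltonians

We use the lattice model of Ref. [5], with $V$ sites, unit lattice step and $T=1/\beta>0$:

$$
K=H-\mu N=\sum_{k\sigma}\xi_k n_{k\sigma}-g\sum_r n_{r\uparrow}n_{r\downarrow}. \tag{3}
$$

Here $g>0$, and $\xi_k$ is the kinetic energy minus $\mu$, bounded uniformly in $V$. Anderson's pseudospins [11] are

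$$
s_k^-=(s_k^+)^\dagger=a_{-k\downarrow}a_{k\uparrow},\qquad s_k^z=\tfrac12(n_{k\uparrow}+n_{-k\downarrow}-1).
$$

The mean pair field $A=V^{-1}\sum_k s_k^-$ satisfies $\|A\|\le1$, $\|[A,A^\dagger]\|\le 1/V$ and $[N,A]=-2A$.

In this section we keep only the interaction between pairs of zero total momentum:

$$
K=2\sum_k\xi_k s_k^z-gV A^\dagger A. \tag{4}
$$

Operators evolve with $K$, so that $\dot O=i[K,O]$. The Gibbs state is $\rho\propto e^{-\beta K}$. In a stationary state, temporal coherence is measured by

$$
g_1(t)=\langle A^\dagger(t)A\rangle/n_0,\qquad n_0=\langle A^\dagger A\rangle. \tag{5}
$$

### B. BCS theory at nonzero temperature

For complex $\zeta$, introduce the approximating Hamiltonian [12]

$$
K_\zeta=K+gV(A-\zeta)^\dagger(A-\zeta). \tag{6}
$$

It is a sum of independent terms, one for each $k$. Its Gibbs state $\sigma_\zeta$ is a product state, with free energy

$$
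\Phi(\zeta)=gV|\zeta|^2-2T\sum_k\ln\Big[2\cosh\tfrac\beta2\sqrt{\xi_k^2+g^2|\zeta|^2}\Big].
$$

We assume $T<T_c$: the minimum $\Phi_0$ is reached at $g|\zeta|=\Delta$, and $\Delta$ has a positive limit as $V\to\infty$. The thermal BCS state is $\sigma=\sigma_{\Delta/g}$. With $E_k=\sqrt{\xi_k^2+\Delta^2}$ and $\nu_k=\tanh(\beta E_k/2)$,

$$
\frac1g=\frac1V\sum_k\frac{\nu_k}{2E_k},\qquad
\langle s_k^\pm\rangle_\sigma=\frac{\Delta\nu_k}{2E_k},\qquad
\langle s_k^z\rangle_\sigma=-\frac{\xi_k\nu_k}{2E_k}. \tag{7}
$$

We also need thermal versions, per site, of the sums introduced in Ref. [5]:

$$
\Theta=\frac1V\sum_k\frac{\nu_k\Delta^3}{E_k^3},\qquad
X=\frac1V\sum_k\frac{\nu_k\Delta^2\xi_k}{E_k^3},\qquad
\kappa_{\rm qp}=\frac{\Delta\Theta}{\Theta^2+X^2}. \tag{8}
$$

Differentiating Eq. (7) shows that $\kappa_{\rm qp}$ is the derivative of $\mu$ with respect to the density $n$ at fixed $\nu_k$. Below, constants $C$ may depend on $T$, $g$, $\Delta$ and the bandwidth, but not on $V$.

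### C. A conserved chemical potential operator

The model (4) is integrable [13]. In its classical version, the chemical potential and the gap are the real and imaginary parts of a root of the squared Lax vector [14]. This suggests evaluating the quantum Lax operators at the equilibrium root $u=i\Delta$:

$$
L^\pm=\frac1V\sum_k\frac{s_k^\pm}{\xi_k-u},\qquad
L^z=\frac1g+\frac1V\sum_k\frac{s_k^z}{\xi_k-u}. \tag{9}
$$

The pseudospin algebra gives the exact relations

$$
\begin{aligned}
[K,L^-]&=-2uL^--2gL^zA,\\
[K,L^+]&=2uL^++2gA^\dagger L^z,\\
[K,L^z]&=g(L^+A-A^\dagger L^-),
\end{aligned} \tag{10}
$$

$$
[A,L^z]=\frac{L^-}{V},\qquad [A^\dagger,L^z]=-\frac{L^+}{V},\qquad
[L^+,A]=[A^\dagger,L^-]=\frac2V\Big(L^z-\frac1g\Big). \tag{11}
$$

For $J=(L^z)^2+\frac12\{L^+,L^-\}$ they imply

$$
[K,J]/g=L^z[L^+,A]+L^+[A,L^z]+[A^\dagger,L^z]L^-+[L^-,A^\dagger]L^z=0 .
$$

Set $\ell=(X+i\Theta)/2\Delta^2$, which is bounded away from zero. By Eq. (7), the four operators

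$$
a=\frac{gA}{\Delta},\qquad b=\frac{L^-}{\Delta\ell},\qquad c=\frac{L^+}{\Delta\ell},\qquad z=-\frac{L^z}{u\ell}
$$

all have mean one in $\sigma$. We define

$$
G=\frac{J}{\Delta^2\ell^2}=\tfrac12\{b,c\}-z^2,\qquad \Omega=-\Delta\,\frac{G-G^\dagger}{2i}. \tag{12}
$$

The operator $\Omega$ is hermitian and commutes exactly with $K$ and $N$. We now show that $\mu+\Omega/2$ plays the role of the chemical potential.

Equations (10) become

$$
\dot b=2\Delta(b-za),\qquad \dot c=-2\Delta(c-a^\dagger z),\qquad \dot z=-\Delta(ca-a^\dagger b). \tag{13}
$$

We call *deviations* the following operators and their adjoints:

$$
\delta_1=b-a,\qquad \delta_2=c-a^\dagger,\qquad \delta_3=z-1,\qquad \delta_4=a^\dagger a-1. \tag{14}
$$

They vanish classically on the whole circle of BCS minima, so no small-phase expansion is involved.

We write $O\simeq O'$ when $O-O'$ is a finite sum of terms $\delta P\delta'$, plus an operator of norm $O(1/V)$. Here $\delta,\delta'$ are deviations and $P$ is a polynomial in $a,b,c,z$ and their adjoints. These operators commute up to $O(1/V)$, so their ordering does not matter under $\simeq$. We have

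$$
G\simeq a^\dagger\delta_1+a\delta_2-2\delta_3+\delta_4,
$$

$$
\dot b\simeq2\Delta(\delta_1-a\delta_3),\qquad
\dot c\simeq-2\Delta(\delta_2-a^\dagger\delta_3),\qquad
\dot z\simeq-\Delta(a\delta_2-a^\dagger\delta_1).
$$

Using $a^\dagger a\,\delta\simeq\delta$, we obtain

$$
\frac{d}{dt}[(2-z)b]\simeq\Delta\,a\,(G-\delta_4),\qquad
\frac{d}{dt}[(2-z)c]\simeq-\Delta\,a^\dagger(G-\delta_4). \tag{15}
$$

The amplitude term $\delta_4$ cancels in the combination

$$
B=\tfrac12\Big\{(2-z)b+[(2-z)c]^\dagger\Big\},\qquad \dot B\simeq-i\Omega B. \tag{16}
$$

Moreover, $B-a$ is a sum of terms $P\delta$, up to $O(1/V)$.

### D. Josephson relation at long times

Let $\mathcal F(\varrho)={\rm Tr}\,\varrho K-TS(\varrho)$ be the free energy of a state $\varrho$. Appendix A proves that if $\mathcal F(\varrho)\le\Phi_0+\eta$ with $\eta\ge0$, then every deviation obeys

$$
{\rm Tr}\,\varrho\,\delta^\dagger\delta\le C\varepsilon^2,\qquad \varepsilon^2=(\eta+\ln V)/V. \tag{17}
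$$

Since $K\le K_\zeta$, we have $\mathcal F(\rho)\le\mathcal F(\sigma)\le\Phi_0$. Thus $\eta=0$ for both $\rho$ and $\sigma$.

**Result 1.** For any such initial state and any time,

$$
\big|\langle a(t)\rangle-\langle e^{-i\Omega t}a\rangle\big|\le C(\varepsilon+|t|\varepsilon^2). \tag{18}
$$

To prove it, set $U=e^{-i\Omega(t-t')}$ and differentiate $\langle UB(t')\rangle$ with respect to $t'$. By Eq. (16), the derivative is a finite sum of terms ${\rm Tr}[\varrho(t')U\delta P\delta']$, plus $O(1/V)$. In Hilbert–Schmidt norm, each term is at most

$$
\|\varrho(t')^{1/2}U\delta\|_2\;\|P\|\;\|\delta'\varrho(t')^{1/2}\|_2 .
$$

The states $\varrho(t')$ and $U^\dagger\varrho(t')U$ have the same free energy as $\varrho$. Equation (17) therefore bounds this product by $C\varepsilon^2$ at every time. Integrating over $t'$, and replacing $B$ by $a$ at both ends at a cost $C\varepsilon$, gives Eq. (18).

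Equation (18) is a controlled version of the Josephson equations derived for a weakly excited gas in Ref. [6] and from kinetic theory in Ref. [8].

### E. Gaussian collapse

Appendix B computes the distribution of $\Omega$ in $\sigma$ and in $\rho$, with the following outcome.

**Result 2.** Let $0<T<T_c$. The two laws below hold uniformly for $|t|\le C\sqrt V$, with an error $O(\ln V/\sqrt V)$.

For a gas prepared in the thermal BCS state $\sigma$,

$$
g\langle A(t)\rangle=\Delta\,e^{-2t^2/t_{\rm br}^2},\qquad
\frac1{t_{\rm br}^2}=\frac{\Delta^4}{2V^2(\Theta^2+X^2)^2}\sum_k\frac{\Theta^2(1+\nu_k^2)+X^2(1-\nu_k^2)}{E_k^2}. \tag{19}
$$

In the Gibbs state $\rho$,

$$
g_1(t)=e^{-2t^2/t_{\rm br}^2},\qquad \frac1{t_{\rm br}^2}=\frac{T\kappa_{\rm qp}}V. \tag{20}
$$

When $\nu_k\to1$, the rate in Eq. (19) becomes $(\kappa_{\rm qp}/V)^2\sum_k\Delta^2/E_k^2$. This is Eq. (1) with the BCS number variance.

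### F. Application: approach to the critical temperature

Take $V\to\infty$ first, with a density of states $D(\xi)$ that is smooth and positive at $\xi=0$. As $T\to T_c$,

$$
\Theta\sim\frac{\pi}{2}\beta D(0)\Delta^2,\qquad X=O(\Delta^2),\qquad \frac1V\sum_k\frac{\Delta^2}{E_k^2}\sim\pi D(0)\Delta .
$$

The squared rates in Eqs. (19) and (20) then coincide to leading order and diverge as $1/\Delta$. Hence

$$
t_{\rm br}/\sqrt V\propto(T_c-T)^{1/4}.
$$

In the Gibbs state, Eq. (2) reads $t_{\rm erg}^{-2}=T\kappa_S/V$, where $\kappa_S=(\partial\mu/\partial n)_s$ is taken at fixed entropy per site (see Sec. III D). For a symmetric band, $D(\xi)=D(-\xi)$, the quantities $X$, $\partial_Tn$ and $\partial_\mu\Delta$ vanish. Then $1/\kappa_S=V^{-1}\sum_k\partial_{\xi_k}(\xi_k\nu_k/E_k)$, and

$$
\frac{t_{\rm br}^2}{t_{\rm erg}^2}=\Big[1+\frac{\beta\Delta}{2\Theta V}\sum_k(1-\nu_k^2)\frac{\xi_k^2}{E_k^2}\Big]^{-1}<1. \tag{21}
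$$

Equation (2) thus fails at every $0<T<T_c$, by an unbounded factor near $T_c$. For a wide flat band the ratio (21) behaves there as $\pi\Delta/4T$, a factor familiar from the theory of charge imbalance [15].

## III. Beyond BCS theory

We return to the full Hamiltonian (3). The arguments hold for any number-conserving Hamiltonian for which the quantity $\mathcal D$ of Eq. (24) is bounded.

### A. Blurring time for an arbitrary line shape

Let $|l\rangle$ be common eigenstates of $K$ and $N$, with Gibbs weights $p_l$. Assign to the transition $l\to m$ the probability and the frequency

$$
\mathbb P(l,m)=p_l|A_{ml}|^2/n_0,\qquad \omega=K_l-K_m .
$$

Then $g_1(t)=\mathbb E\,e^{i\omega t}$. Since the decay need not be Gaussian, we define

$$
\frac1{t_{\rm br}}=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-|g_1(t)|^2}{t^2}\,dt=\frac{\sqrt\pi}4\,\mathbb E|\omega-\omega'|, \tag{22}
$$

where primes denote an independent copy. For $|g_1|=e^{-2t^2/t_{\rm br}^2}$ this returns the usual blurring time.

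### B. An identity from detailed balance

Since $p_m=p_le^{\beta\omega}$, any operator $B$ satisfies

$$
\mathcal E(B)\equiv\langle[B^\dagger,[K,B]]\rangle=\sum_{lm}p_l|B_{ml}|^2\,\omega(e^{\beta\omega}-1), \tag{23}
$$

a sum of nonnegative terms. For the Hamiltonian (3), $[K,A]=-V^{-1}\sum_k(2\xi_k-g)s_k^-$. Therefore

$$
\mathcal D\equiv V\mathcal E(A)=\frac1V\sum_k(2\xi_k-g)\langle1-n_{k\uparrow}-n_{-k\downarrow}\rangle \tag{24}
$$

is bounded uniformly in $V$.

Let $F$ be diagonal in an eigenbasis of $K$. Then

$$
\big|\langle A^\dagger F[B,K]\rangle-T\langle[F,A^\dagger]B\rangle\big|
\le\|F\|\Big(T\|[B,A^\dagger]\|+\sqrt{\mathcal E(A)\mathcal E(B)}\Big). \tag{25}
$$

Indeed, inserting the eigenbasis shows that the difference on the left equals

$$
T\langle F[B,A^\dagger]\rangle-\sum_{lm}p_lA_{ml}^*B_{ml}F_m\big[T(e^{\beta\omega}-1)-\omega\big].
$$

The bracket lies between $0$ and $\omega(e^{\beta\omega}-1)$, so the Cauchy–Schwarz inequality gives Eq. (25). For $B=A$ it reads

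$$
\big|\mathbb E[\omega F_m]-T\,\mathbb E[F_l-F_m]\big|\le r\|F\|,\qquad r=\frac{T+\mathcal D}{Vn_0}. \tag{26}
$$

Thus the correlation of the phase velocity with the conserved quantities is known without solving the dynamics. We use it in the spirit of Mazur's bound [16] and of Stein's characterization of the Gaussian law [17].

### C. Bounds at finite size

**Result 3.** In the Gibbs state, for every $V$ and every $s\ge\sqrt{{\rm Var}N/n_0}$,

$$
\frac{\sqrt\pi}4\Big(T\sin\frac1s-2r\Big)\le\frac1{t_{\rm br}}\le\frac{\sqrt\pi}2\Big(\sqrt{\frac{T\mathcal D}{Vn_0}}+\frac{\mathcal D}{Vn_0}\Big). \tag{27}
$$

In particular, if the gas is condensed ($n_0$ bounded below) and ${\rm Var}N=O(V)$, then $t_{\rm br}$ is exactly of order $\sqrt V$.

For the left inequality, take $F=\sin[(N-\bar N+1)/s]$. Then

$$
F_l-F_m=2\sin(1/s)\cos[(N_l-\bar N)/s].
$$

Since $\|A\|\le1$, we have $\mathbb E(N_l-\bar N)^2\le{\rm Var}N/n_0$, so the mean of the cosine is at least $1/2$. Equation (26) gives $\mathbb E|\omega|\ge T\sin(1/s)-r$. With $F=1$ it gives $|\mathbb E\omega|\le r$. We conclude with

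$$
\mathbb E|\omega-\omega'|\ge\mathbb E|\omega-\mathbb E\omega|\ge\mathbb E|\omega|-r .
$$

The right inequality is a standard double-commutator estimate. Equation (23) and $\omega^2\le T\omega(e^{\beta\omega}-1)(1+\beta|\omega|)$ give

$$
\mathbb E\,\frac{\omega^2}{1+\beta|\omega|}\le q\equiv\frac{T\mathcal D}{Vn_0}.
$$

By Cauchy–Schwarz, $(\mathbb E|\omega|)^2\le q(1+\beta\mathbb E|\omega|)$. Hence $\mathbb E|\omega-\omega'|\le2\mathbb E|\omega|\le2(\sqrt q+\beta q)$.

The same estimate shows that, in a condensed gas, $w=\sqrt V\omega$ is uniformly integrable as $V\to\infty$. The definition (22) therefore passes to the limit, and it agrees with Eq. (20) for the reduced model.

### D. The ergodic time is an upper limit

Set $x=(N-\bar N)/\sqrt V$ and $y=(K-\bar K)/\sqrt V$. We make two static assumptions, of the kind already made in Ref. [6]:

* **(H1)** $n_0$ has a positive limit and ${\rm Var}(A^\dagger A)\to0$.
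* **(H2)** The pair $(x,y)$ converges, together with its covariance matrix, to a nondegenerate Gaussian.

By (H1), $\sum_l|\mathbb P(l)-p_l|\le\sqrt{{\rm Var}(A^\dagger A)}/n_0\to0$. So $(x_l,y_l)$ has the same Gaussian limit under $\mathbb P$. We pass to any subsequence along which $(w,x_l,y_l)$ converges in law.

Take $F=f(x,y)$ in Eq. (26), with $f$ smooth and compactly supported. Since $x_m=x_l-2/\sqrt V$ and $y_m=y_l-w/V$, multiplying by $\sqrt V$ and taking the limit gives

$$
\mathbb E[wf]=2T\,\mathbb E[\partial_xf].
$$

A Gaussian integration by parts turns the right side into $2T\,\mathbb E[(x-\alpha y)f]/{\rm Var}(x-\alpha y)$, where $\alpha={\rm Cov}(x,y)/{\rm Var}\,y$. In terms of the density $n(\mu,T)$ and the entropy per site $s(\mu,T)$,

$$
{\rm Var}\,x=T\partial_\mu n,\qquad {\rm Cov}(x,y)=T^2\partial_Tn=T^2\partial_\mu s,\qquad {\rm Var}\,y=T^3\partial_Ts .
$$

Hence ${\rm Var}(x-\alpha y)=T/\kappa_S$, with $\kappa_S=(\partial\mu/\partial n)_s$. We have shown that

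$$
\mathbb E[w\,|\,x,y]=w_0\equiv2\kappa_S(x-\alpha y),\qquad \mathbb E\,w_0^2=4T\kappa_S. \tag{28}
$$

Because $T\delta s=\delta K/V$, the variable $w_0$ is the linearization of $2\sqrt V(\mu_{\rm mc}-\mu)$. The Josephson relation of Ref. [6] therefore holds as a conditional mean, whether or not the gas is ergodic.

Now consider any ensemble proportional to $h(x,y)\rho$, where $h$ is a bounded Gaussian function normalized by $\mathbb Eh=1$. This includes $h=1$, and ensembles with reduced fluctuations of $N$ or of the energy. Its function $g_1$ is obtained by reweighting $\mathbb P$ with $h$, which leaves the conditional mean in Eq. (28) unchanged.

Jensen's inequality gives $\mathbb E_h|w-w'|\ge\mathbb E_h|w_0-w_0'|$. Since $w_0$ is Gaussian, inserting the right side in Eq. (22) yields exactly Eq. (2). The subsequence was arbitrary, so we obtain:

**Result 4.** Under (H1) and (H2), in each of these ensembles,

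$$
\limsup_{V\to\infty}\ t_{\rm br}/t_{\rm erg}\le1. \tag{29}
$$

There is also a version at strictly fixed $N$. Assume in addition that, with probability tending to one, the law of $y$ given $N$ approaches the corresponding conditional Gaussian. Let $t_{\rm br}(N)$ be the canonical blurring time and $P_N=\mathbb P(N_l=N)$. Then

$$
\liminf_{V\to\infty}\ \sqrt V\sum_N\frac{P_N}{t_{\rm br}(N)}\ \ge\ \frac{T\,|(\partial_T\mu)_n|}{\sqrt{c_V}},\qquad c_V=T(\partial_Ts)_n. \tag{30}
$$

To see this, let the two copies share the same $N$. For any odd Lipschitz function $\psi$ with $|\psi|\le1$,

$$
\mathbb E|w-w'|\ge\mathbb E[(w-w')\psi(y-y')]=2\,\mathbb E[w\,\Psi_N(y)],
$$

where $\Psi_N(y)$ is the average of $\psi(y-y')$ over $y'$. By assumption, $\Psi_N(y)$ converges to a bounded continuous function of $(x,y)$. Equation (28) then allows us to replace $w$ by $w_0$.

Letting $\psi(v)\to-{\rm sign}(\alpha v)$ gives the mean of $|w_0-w_0'|$ at fixed $x$. Equation (30) follows from

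$$
{\rm Var}(w_0|x)=4T\big[\kappa_S-(\partial_n\mu)_T\big]=4T^2(\partial_T\mu)_n^2/c_V .
$$

On average over $N$, ballistic blurring at fixed particle number is thus unavoidable whenever $\mu$ depends on $T$.

### E. When the ergodic time is exact

Consider the linear response of the pair field, integrated over a fixed time $t_0$:

$$
\kappa(t_0)=\frac{V}{2n_0t_0^2}\int_0^{t_0}{\rm Re}\ i\langle[A^\dagger(t),A]\rangle\,dt
=\frac V4\,\mathbb E\Big[\omega(e^{\beta\omega}-1)\frac{\sin^2(\omega t_0/2)}{(\omega t_0/2)^2}\Big]. \tag{31}
$$

Define $\kappa_{\rm dyn}=\inf_{t_0}\limsup_{V\to\infty}\kappa(t_0)$. It can be read as the ratio $\delta\mu/\delta n$ inferred from the drift of the phase after a weak uniform injection of pairs. The thermodynamic limit is taken first, so the definition never involves times of order $\sqrt V$.

**Result 5.** Under (H1) and (H2), $\kappa_S\le\kappa_{\rm dyn}\le\limsup\mathcal D/4n_0$. For each $\tau$, in the ensembles of Result 4,

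$$
\limsup_{V\to\infty}\big|g_1(\tau\sqrt V)-\mathbb E_he^{i\tau w_0}\big|\le2T(\kappa_{\rm dyn}-\kappa_S)\,\tau^2\sup h. \tag{32}
$$

In the Gibbs state,

$$
T\kappa_S\le\liminf\frac V{t_{\rm br}^2}\le\limsup\frac V{t_{\rm br}^2}\le\frac\pi3\,T\kappa_{\rm dyn}. \tag{33}
$$

The upper bound on $\kappa_{\rm dyn}$ follows by comparing Eqs. (23) and (31). At fixed $t_0$, $V$ times the bracket in Eq. (31) is nonnegative and tends to $\beta w^2$, locally uniformly in $w$. Fatou's lemma gives $\mathbb Ew^2\le4T\kappa_{\rm dyn}$. With Eq. (28),

$$
0\le\mathbb E(w-w_0)^2\le4T(\kappa_{\rm dyn}-\kappa_S).
$$

Now expand $e^{i\tau(w-w_0)}$ to first order. The linear term has zero conditional mean and the remainder is at most $\tau^2(w-w_0)^2/2$. This proves Eq. (32).

The left inequality in Eq. (33) is Result 4. For the right one, let $Q$ be the quantile function of $w$. Then

$$
\mathbb E|w-w'|=2\int_0^1(2v-1)Q(v)\,dv\le2\sqrt{\mathbb Ew^2/3},
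$$

which we insert in Eq. (22).

The single equality $\kappa_{\rm dyn}=\kappa_S$ therefore implies the whole Gaussian decay with the time (2). It replaces both eigenstate thermalization and the pole approximation. Equation (21) shows that some dynamical condition is needed.

## IV. Consequences for an experiment

The function $g_1$ is accessible to the Ramsey scheme proposed in Ref. [6]. Result 4 makes the time computed from the equation of state a ceiling for such a measurement. By Result 5, a shorter time in a large sample signals $\kappa_{\rm dyn}>\kappa_S$.

A real gas has quasiparticle collisions, which the model (4) lacks. We expect Eq. (20) to describe a weakly paired sample when $t_{\rm br}$ is shorter than the relaxation time of the quasiparticle populations, which becomes long near $T_c$ [8]. This expectation is not proved here.

## V. Conclusion

For the full lattice Hamiltonian, condensation and normal number fluctuations force a loss of coherence on the time scale $\sqrt V$. Under static assumptions, the ergodic formula bounds the coherence time from above, and the departure from its Gaussian law is controlled by $\kappa_{\rm dyn}-\kappa_S$. For the reduced BCS model the collapse is determined exactly at all $0<T<T_c$, and it can be arbitrarily faster than the ergodic prediction.

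Several limits remain. All results are at fixed lattice step and $T>0$. For the Hamiltonian (3), condensation and (H1)–(H2) are hypotheses, and we have not proved that $\kappa_{\rm dyn}=\kappa_S$. Without that equality we establish a finite drop of $|g_1|$, but not its decay to zero. The diffusive regime at times of order $V$ is not addressed.

## Appendix A: Proof of the bound (17)

We measure $A$ weakly and show that the conditional states are close to BCS states. Conditioning on a measurement to approach a product state is a familiar device [18].

Call *average* an operator $V^{-1}\sum_ko_k$, where $o_k$ is a bounded linear combination of $1$ and the components of $s_k$. The commutator of two averages is $1/V$ times an average.

Write $A=A_1+iA_2$ with $A_j$ hermitian, and $\zeta=\zeta_1+i\zeta_2$. Define

$$
M_\zeta=\gamma(A_2-\zeta_2)\,\gamma(A_1-\zeta_1),\qquad \gamma(v)=(2V/\pi)^{1/4}e^{-Vv^2}.
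$$

Then $\int M_\zeta^\dagger M_\zeta\,d^2\zeta=1$. The outcome density $p$ and the conditional states are given by $p(\zeta)\varrho_\zeta=M_\zeta\varrho M_\zeta^\dagger$. An overline denotes the average over $p$.

*Disturbance.* The operator $\int\gamma(A_j-v)\,O\,\gamma(A_j-v)\,dv$ is the mean of $e^{i\lambda A_j}Oe^{-i\lambda A_j}$ over a centered Gaussian $\lambda$ of variance $V$. It differs from $O$ by at most $\frac V2\|[A_j,[A_j,O]]\|$. The measurement therefore changes the mean of a polynomial in averages by $O(1/V)$, and that of $K$ by $O(1)$.

Each $A_j$ is measured with variance $1/4V$. The second measurement changes the mean of $(A_1-\zeta_1)^2$ by at most $C(1+|\zeta_1|)/V$. Since $\|[A_1,A_2]\|=O(1/V)$,

$$
\overline{{\rm Tr}\,\varrho_\zeta(A-\zeta)^\dagger(A-\zeta)}=O(1/V).
$$

*Entropy.* The state $\tilde\varrho_\zeta=\varrho^{1/2}M_\zeta^\dagger M_\zeta\varrho^{1/2}/p(\zeta)$ has the same spectrum as $\varrho_\zeta$, and it averages to $\varrho$. It also obeys $\tilde\varrho_\zeta\le2V\varrho/[\pi p(\zeta)]$. Operator monotonicity of the logarithm gives

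$$
S(\varrho)-\overline{S(\varrho_\zeta)}=\overline{S(\tilde\varrho_\zeta\|\varrho)}\le\ln\frac{2V}\pi-\int p\ln p\le C\ln V .
$$

The last step holds because $p$ has a bounded second moment.

*Closeness to BCS states.* By Eq. (6),

$$
\mathcal F(\varrho_\zeta)+gV\,{\rm Tr}\,\varrho_\zeta(A-\zeta)^\dagger(A-\zeta)=\Phi(\zeta)+TS(\varrho_\zeta\|\sigma_\zeta).
$$

Averaging this identity and using the preceding estimates,

$$
\overline{\Phi(\zeta)-\Phi_0}+T\,\overline{S(\varrho_\zeta\|\sigma_\zeta)}\le\eta+C\ln V. \tag{A1}
$$

As a function of $|\zeta|^2$, $\Phi/V$ is convex, with a second derivative bounded below on bounded sets. Hence $\Phi(\zeta)-\Phi_0\ge C^{-1}V(|\zeta|-\Delta/g)^2$.

Let $O$ be a hermitian average and $O_\zeta={\rm Tr}\,\sigma_\zeta O$. In the product state $\sigma_\zeta$, Hoeffding's inequality gives ${\rm Tr}\,\sigma_\zeta e^{V(O-O_\zeta)^2/C}\le2$. The Gibbs variational principle and the Golden–Thompson inequality then give

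$$
\frac VC\,{\rm Tr}\,\varrho_\zeta(O-O_\zeta)^2\le S(\varrho_\zeta\|\sigma_\zeta)+\ln2. \tag{A2}
$$

Apply this to the hermitian and antihermitian parts of $a,b,c,z$. Their means in $\sigma_\zeta$ are Lipschitz in $\zeta$. At $\zeta=e^{i\varphi}\Delta/g$ the means are $e^{i\varphi},e^{i\varphi},e^{-i\varphi},1$.

With $\varphi=\arg\zeta$, Eqs. (A1) and (A2) show that $a-e^{i\varphi}$, $b-e^{i\varphi}$, $c-e^{-i\varphi}$, $z-1$ and their adjoints have mean square at most $C\varepsilon^2$. Each deviation is a sum of these operators with bounded left factors, so $\overline{{\rm Tr}\,\varrho_\zeta\delta^\dagger\delta}\le C\varepsilon^2$. By the disturbance estimate, this differs from ${\rm Tr}\,\varrho\,\delta^\dagger\delta$ by $O(1/V)$. This proves Eq. (17).

## Appendix B: Computing the Gaussian laws

Throughout, $|t|\le C\sqrt V$ and $\varepsilon^2=\ln V/V$.

### 1. Thermal BCS state

In $\sigma$, the root mean square of $a-1$ is $O(V^{-1/2})$. By Eq. (18), it suffices to compute $\langle e^{-i\Omega t}\rangle_\sigma$.

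Split $\Omega=\Omega_1+\Omega_2$ into parts that are linear and quadratic in $b-1$, $c-1$, $z-1$ and their adjoints. Introduce

$$
s_k^\parallel=\frac{\Delta s_k^x-\xi_ks_k^z}{E_k},\qquad s_k^\perp=\frac{\xi_ks_k^x+\Delta s_k^z}{E_k}.
$$

They satisfy $(s_k^x-is_k^z)/(\xi_k-u)=(s_k^\perp+is_k^\parallel)/E_k$. Therefore

$$
\Omega_1=\frac{4\Delta^2}{V(\Theta^2+X^2)}\sum_k\frac{\Theta s_k^\perp-X(s_k^\parallel-\nu_k/2)}{E_k}.
$$

The unitary $e^{-i\Omega_1t'}$ rotates each pseudospin by an angle $O(t'/V)$. It maps $\sigma$ to a product state in which $\Omega_2$ has root mean square $O(1/V)$. By Duhamel's formula, replacing $\Omega$ by $\Omega_1$ costs $O(|t|/V)$.

The terms of $\Omega_1$ are independent, centered and of size $O(1/V)$. Hence

$$
\langle e^{-i\Omega_1t}\rangle_\sigma=e^{-t^2{\rm Var}\,\Omega_1/2}+O(|t|^3/V^2).
$$

Finally, ${\rm Var}\,s_k^\perp=(1+\nu_k^2)/8$, ${\rm Var}\,s_k^\parallel=(1-\nu_k^2)/8$ and $\{s_k^\perp,s_k^\parallel\}=0$. With $t_{\rm br}^{-2}={\rm Var}\,\Omega_1/4$, this is Eq. (19).

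### 2. Gibbs state

We first reduce $g_1$ to $\phi(t)=\langle e^{i\Omega t}\rangle$. The inequality $(\sqrt p-\sqrt{p'})^2\le\frac14(p-p')\ln(p/p')$ and Eq. (23) give

$$
\|[\rho^{1/2},a]\|_2^2\le\beta\mathcal E(a)/4=O(1/V).
$$

So $\rho a^\dagger$ equals $\rho^{1/2}a^\dagger\rho^{1/2}$ up to $O(V^{-1/2})$ in trace norm.

The latter operator is a bounded linear combination of $\rho$ and of the two states $\rho^{1/2}(1+A_j)\rho^{1/2}$. These states are at most $2\rho$, so they have $\eta\le T\ln2$ and Eq. (18) applies to them. Using also $\|[a,e^{i\Omega t}]\|=O(|t|/V)$ and Eq. (17), we get

$$
g_1(t)=\phi(t)+O(\varepsilon+|t|\varepsilon^2).
$$

Next we apply Eq. (25), with $a$ in place of $A$, with $F=e^{i\Omega t}$, and with the operator $B$ of Eq. (16). Its right side is $O(1/V)$.

For the first term, commute $a^\dagger$ through $F$ at a cost $O(\varepsilon|t|/V)$. Equation (16) gives $a^\dagger[B,K]\simeq\Omega$. Since $F$ commutes with $\rho$,

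$$
\langle a^\dagger F[B,K]\rangle=\langle F\Omega\rangle+O(\varepsilon^2)=-i\phi'(t)+O(\varepsilon^2).
$$

For the second term, Eq. (11) gives $[A,J]=2L^-/gV$ and $[A,J^\dagger]=2(L^+)^\dagger/gV$. Since ${\rm Im}(1/\ell)=-2\Delta\kappa_{\rm qp}$,

$$
[a,\Omega]=\frac{i}{V\Delta}\Big(\frac b\ell-\frac{c^\dagger}{\ell^*}\Big)
=\frac{4\kappa_{\rm qp}}Va+\frac{i}{V\Delta}\Big(\frac{\delta_1}\ell-\frac{\delta_2^\dagger}{\ell^*}\Big).
$$

Write $[F,a^\dagger]=i\int_0^te^{i\Omega t'}[\Omega,a^\dagger]e^{i\Omega(t-t')}dt'$. Commuting $B$ through the last exponential costs $O(t^2/V^2)$ in total. This yields

$$
\langle[F,a^\dagger]B\rangle=\frac{4i\kappa_{\rm qp}t}V\,\phi(t)+O(\varepsilon^2).
$$

Equation (25) thus becomes

$$
\phi'(t)=-\frac{4T\kappa_{\rm qp}t}V\,\phi(t)+O(\varepsilon^2),\qquad\phi(0)=1 .
$$

Its solution is $\phi(t)=e^{-2T\kappa_{\rm qp}t^2/V}+O(|t|\varepsilon^2)$, which proves Eq. (20).
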